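\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Preimages of openly generated compacta]{On zero-dimensional preimages of openly generated compacta and functors preserving $\kappa$-adic compacta}
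\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54B35, 54B30, 54C10, 54D30, 54F45, 06E05}
\keywords{Openly generated compactum, $\kappa$-metrizable compactum, $\kappa$-adic compactum, absolute, normal functor, open functor}

\begin{document}

\begin{abstract}
A compactum is {\em openly generated} (or {\em $\kappa$-metrizable}) if it is the limit of an $\w$-spectrum of metrizable compacta and open surjections. Continuous images of such compacta are called {\em $\kappa$-adic}. We prove in ZFC that the theory of openly generated compacta does not reduce to its zero-dimensional part. There is an openly generated continuum which is not a continuous image of any zero-dimensional openly generated compactum, nor even of one with finite small inductive dimension. Another openly generated continuum is not co-absolute with any zero-dimensional openly generated compactum. Both continua have the least possible weight $\aleph_2$. In the positive direction we prove that every normal functor is a quotient of an open functor. Consequently, all normal functors preserve $\kappa$-adic compacta, although by a theorem of \v S\v cepin only the open ones preserve openly generated compacta.
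\end{abstract}
\maketitle

\section{Introduction}

This paper deals with two problems on continuous images of openly generated compacta: whether one can always pass to a zero-dimensional preimage, and whether the class of these images is stable under normal functors. A {\em compactum} means a compact Hausdorff space, a {\em continuum} is a connected compactum, and {\em maps} between compacta are continuous. We write $I=[0,1]$ and $Q=I^\w$, and $\exp X$ stands for the hyperspace of non-empty closed subsets of $X$.

An inverse spectrum $\{Z_\sigma,p_\sigma^\tau,\Sigma\}$ of metrizable compacta is an {\em $\w$-spectrum} if every increasing sequence $(\sigma_n)_{n\in\w}$ in the directed set $\Sigma$ has a least upper bound $\sigma$, and the natural map $Z_\sigma\to\lim Z_{\sigma_n}$ is a homeomorphism. A non-empty compactum is called
\begin{itemize}
\item {\em openly generated} if it is the limit of an $\w$-spectrum whose bonding maps are open surjections;
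\item {\em $\kappa$-adic} if it is a continuous image of an openly generated compactum;
\item {\em skeletally generated} if it is the limit of an $\w$-spectrum whose bonding maps are skeletal surjections (that is, preimages of nowhere dense sets are nowhere dense).
\end{itemize}
The first class is due to \v S\v cepin, who showed that it coincides with the class of $\kappa$-metrizable compacta \cite{Sh79}, \cite{Sh}. By a result of Shapiro \cite{Sha82}, the second class is contained in the third.

Every metrizable compactum is an image of the Cantor set, and every Dugundji compactum is an image of a Cantor cube \cite{Hay}. For openly generated compacta Cantor cubes do not suffice, because $\exp(2^{\w_2})$ is openly generated and not dyadic \cite{Sha76}. The natural substitute for Cantor cubes is the class of all zero-dimensional openly generated compacta. These are the Stone spaces of rc-filtered Boolean algebras, or equivalently of algebras with the Freese--Nation property, and they have an extensive algebraic theory, see \cite{HS}, \cite{Mil}. So one asks whether every openly generated compactum is an image of a zero-dimensional one. As far as we know, this question has not been answered before. Our first theorem gives a negative answer in a strong form.

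\begin{theorem}\label{t:image}
There is an openly generated continuum $X$ of weight $\aleph_2$ which is not a continuous image of any zero-dimensional $\kappa$-adic compactum. Moreover, $\ind Z=\infty$ for every openly generated compactum $Z$ that admits a map onto $X$.
\end{theorem}

Here $\ind$ is the small inductive dimension. It cannot be replaced by the covering dimension $\dim$. In fact, a continuum as in Theorem~\ref{t:image} can itself have $\dim=1$, see Example~\ref{e:dim}.

The other standard way to pass to zero-dimensional spaces uses absolutes. Two compacta are {\em co-absolute} if their Boolean algebras $\RO(\cdot)$ of regular open sets are isomorphic. Shapiro proved that each dyadic compactum is co-absolute with a zero-dimensional Dugundji compactum, see \cite[Ch.~5]{HS}. This result has no counterpart for openly generated compacta either.

\begin{theorem}\label{t:absolute}
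There is an openly generated continuum $Y$ of weight $\aleph_2$ which is not co-absolute with any zero-dimensional $\kappa$-adic compactum.
\end{theorem}

The weight $\aleph_2$ is optimal in both theorems, since openly generated compacta of weight $\le\aleph_1$ are Dugundji \cite{Sh}. The closest predecessor of Theorem~\ref{t:absolute} is an example of Heindorf and Shapiro \cite[6.3.2]{HS} of an openly generated compactum that is not co-absolute with a dyadic one. Their example is zero-dimensional. They asked whether each regularly filtered Boolean algebra has the same completion as some rc-filtered algebra, see \cite[p.~140]{HS} and \cite{Val}. Theorem~\ref{t:absolute} shows that this fails already for regular open algebras of openly generated compacta.
\smallskip

Next we turn to functors in the category $\Comp$ of compacta, using the terminology of \cite{BKM} and \cite{TZ}. A functor $F:\Comp\to\Comp$ is called
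\begin{itemize}
\item {\em mecw} if it is monomorphic, epimorphic, continuous and weight-preserving, that is, it preserves injections, surjections and limits of inverse spectra, and $w(FX)\le w(X)$ for infinite $X$;
\item {\em normal} if it is mecw and preserves intersections, preimages, the empty set and the singleton;
\item {\em open} if it takes open surjections to open maps;
\item a {\em quotient} of a functor $G$ if there is a natural transformation $\theta:G\to F$ such that $\theta_X$ is surjective for every non-empty compactum $X$.
\end{itemize}
Among normal functors, only the open ones preserve openly generated compacta \cite[\S4.1]{Sh}. On the other hand, Banakh, Kucharski and Martynenko \cite{BKM} proved that skeletally generated compacta are preserved by all normal functors, and more generally by all mecw functors that preserve finite 1-preimages. The following structural result settles the case of the intermediate class.

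\begin{theorem}\label{t:functor}
Each mecw functor is a quotient of an open mecw functor that preserves intersections, preimages and zero-dimensional compacta.
\end{theorem}

\begin{corollary}\label{c:adic}
Each mecw functor preserves the class of $\kappa$-adic compacta and the class of continuous images of zero-dimensional openly generated compacta.
\end{corollary}

For a $\kappa$-adic compactum this gives a stronger conclusion than the theorem of \cite{BKM}, with no assumption on preimages. It also shows that the continuum of Theorem~\ref{t:image} cannot be built from metrizable compacta by any combination of products, continuous images and mecw functors (such as hyperspaces, probability measures and superextensions).

The open functor in Theorem~\ref{t:functor} need not preserve the singleton. We determine exactly when this can be arranged.

\begin{theorem}\label{t:normal}
For a normal functor $F$ the following conditions are equivalent:
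\begin{enumerate}
\item $F$ is a quotient of an open normal functor;
\item the map $(F\pr_X,F\pr_Y):F(X\times Y)\to FX\times FY$ is surjective for all compacta $X,Y$;
\item this map is surjective for all finite compacta $X,Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our continua are obtained by imposing a relation on each pair of coordinates in a long product. This scheme is familiar from the theory of Boolean algebras, see \cite{KS}, \cite{BJZ}, \cite{Mil}. We use translates of one relation by many different real numbers, and show that in a zero-dimensional space these numbers could be recovered from too few clopen sets. For a normal functor $F$ of finite degree $n$, Corollary~\ref{c:adic} follows from the classical surjection $X^n\times Fn\to FX$, see \cite{TZ}. In general we replace $X^n\times Fn$ by a functorial compactification of a space of sequences. A functorial compactification of a space of step functions was used earlier by Radul for another purpose, see \cite{RR}.
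\end{remark}

Sections~\ref{s:og} and \ref{s:w2} prepare the proofs of Theorems~\ref{t:image} and \ref{t:absolute}, which occupy Sections~\ref{s:image} and \ref{s:absolute}. In Section~\ref{s:G} we construct a family of open functors, and in Sections~\ref{s:functor} and \ref{s:normal} we use it to prove the remaining results. Examples and open problems are collected in Section~\ref{s:eop}.

\section{Open maps and openly generated compacta}\label{s:og}

The facts in this section are known or follow easily from the theory developed in \cite{Sh79}, \cite{Sh}, \cite{Fed}. We include the short proofs.

By $C(Z)$ we denote the Banach algebra of continuous real functions on a compactum $Z$. For a surjective map $p:Z\to K$ of compacta and $g\in C(Z)$, the formula
$$p_*g(v)=\max g(p^{-1}(v))$$
defines an upper semicontinuous function on $K$.

\begin{lemma}\label{l:open}
For a surjective map $p:Z\to K$ of compacta the following conditions are equivalent:
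\begin{enumerate}
\item $p$ is open;
\item the function $K\to\exp Z$, $v\mapsto p^{-1}(v)$, is continuous;
\item $p_*g$ is continuous for every $g\in C(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the definition of the Vietoris topology, and $(3)\Rightarrow(1)$ follows from the equality $p(\{g>0\})=\{p_*g>0\}$.
\end{proof}

Let $Z$ be the limit of an $\w$-spectrum $\{Z_\sigma,p^\tau_\sigma,\Sigma\}$ with open surjective bonding maps. The limit projections $p_\sigma:Z\to Z_\sigma$ are open surjections. A set $E\subset Z$ is {\em $\sigma$-saturated} if $E=p_\sigma^{-1}(p_\sigma(E))$. Such a set is $\tau$-saturated for all $\tau\ge\sigma$. For a non-empty directed set $\Lambda\subset\Sigma$, let $Z_\Lambda$ be the limit of the subspectrum indexed by $\Lambda$, and let $p_\Lambda:Z\to Z_\Lambda$ be the natural surjection. The fibers of $p_\sigma$ and $p_\Lambda$ through a point $z\in Z$ are denoted by $[z]_\sigma$ and $[z]_\Lambda$.

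We call $\Lambda$ {\em $\w$-directed} if every countable subset of $\Lambda$ has an upper bound in $\Lambda$. In this case, by the Stone--Weierstrass Theorem, each map from $Z_\Lambda$ to a metrizable compactum factors through the projection $Z_\Lambda\to Z_\sigma$ for some $\sigma\in\Lambda$. This applies in particular to $\Lambda=\Sigma$. So a closed subset of $Z$ is a $G_\delta$-set if and only if it is $\sigma$-saturated for some $\sigma$.

We shall also use the equality $f(\bigcap\mathcal N)=\bigcap_{N\in\mathcal N}f(N)$, which holds for any map $f$ of compacta and any downward directed family $\mathcal N$ of closed sets.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Each non-empty closed $G_\delta$-subset of $Z$ is openly generated.
\item For each open set $U\subset Z$ there is $\sigma\in\Sigma$ such that $\cl U$ and $\Int\cl U$ are $\sigma$-saturated. In particular, $\cl U$ is a $G_\delta$-set.
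\item For each non-empty directed set $\Lambda\subset\Sigma$ the map $p_\Lambda$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A closed $\sigma$-saturated set $C$ is the limit of the $\w$-spectrum formed by the spaces $p_\tau(C)$, $\tau\ge\sigma$. Its bonding maps are restrictions of open maps to full preimages, and hence are open.
\smallskip

2. Start with any $\sigma_0\in\Sigma$. Given $\sigma_n$, fix a countable base of $Z_{\sigma_n}$. For each member $O$ of this base such that $U\cap p_{\sigma_n}^{-1}(O)\ne\emptyset$, choose a non-empty open subset of this intersection which is saturated for some index. Let $\sigma_{n+1}$ be an upper bound of $\sigma_n$ and all these indices. Put $\sigma=\sup_n\sigma_n$. The union $V\subset U$ of all chosen sets is $\sigma$-saturated, and $p_\sigma(V)$ is dense in $p_\sigma(U)$. As $p_\sigma$ is open, $\cl V=p_\sigma^{-1}(\cl p_\sigma(V))\supset U$. Thus $\cl U=\cl V$ is $\sigma$-saturated. So is its interior, again because $p_\sigma$ is open.
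\smallskip

3. Given $g\in C(Z)$, consider the continuous functions $g_\sigma(z)=\max g([z]_\sigma)$. They decrease as $\sigma$ increases, and $\inf_{\sigma\in\Lambda}g_\sigma(z)=\max g([z]_\Lambda)$. We claim that the net $(g_\sigma)_{\sigma\in\Lambda}$ converges uniformly. Otherwise there are $\e>0$ and an increasing sequence $(\sigma_n)$ in $\Lambda$ with $\|g_{\sigma_n}-g_{\sigma_{n+1}}\|\ge\e$ for all $n$. But $(g_{\sigma_n})$ decreases pointwise to the continuous function $g_\sigma$, where $\sigma=\sup_n\sigma_n\in\Sigma$, and this contradicts Dini's Theorem. Hence $((p_\Lambda)_*g)\circ p_\Lambda$ is continuous. Then so is $(p_\Lambda)_*g$, and Lemma~\ref{l:open} applies.
\end{proof}

\begin{lemma}\label{l:count}
Let $K$ be a $\kappa$-adic compactum and $\mathcal O$ be a countable family of open subsets of $K$. As $U$ runs over the clopen subsets of $K$, the family $\{O\in\mathcal O:O\cap U\ne\emptyset\}$ takes only countably many values. In particular, for every $f\in C(K)$ the set $\{\min f(U):U\subset K\mbox{ is clopen and non-empty}\}$ is countable.
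\end{lemma}

\begin{proof}
Let $\varphi:Z\to K$ be a surjective map with $Z$ openly generated. By Lemma~\ref{l:basic}(2), there is an index $\sigma$ such that all sets $\cl\varphi^{-1}(O)$, $O\in\mathcal O$, are $\sigma$-saturated. A clopen set $U$ meets $O$ if and only if $p_\sigma(\varphi^{-1}(U))$ meets $p_\sigma(\cl\varphi^{-1}(O))$. The set $p_\sigma(\varphi^{-1}(U))$ is clopen in the metrizable compactum $Z_\sigma$, which has only countably many clopen subsets. For the last assertion use the sets $\{f<q\}$, $q\in\IQ$.
\end{proof}

\begin{lemma}\label{l:ind}
If $Z$ is openly generated and $\ind Z<\infty$, then each non-empty closed $G_\delta$-set $E\subset Z$ contains a non-empty zero-dimensional closed $G_\delta$-set.
\end{lemma}

\begin{proof}
Among the non-empty closed $G_\delta$-subsets of $E$ choose a set $C$ with the least value of $\ind C$. We work in the space $C$, which is openly generated. Given a neighborhood $N$ of a point $c$, find an open set $U\ni c$ with $\cl U\subset N$ and $\ind\partial U<\ind C$. The boundary of $V=\Int\cl U$ equals $\cl U\cap\cl(C\setminus\cl U)$. It is contained in $\partial U$, and it is a $G_\delta$-set by Lemma~\ref{l:basic}(2). By the choice of $C$, it is empty. So $V\subset N$ is a clopen neighborhood of $c$.
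\end{proof}

\section{Two lemmas on families of length $\w_2$}\label{s:w2}

The first lemma transfers a property of neighborhoods of a point to all closed $G_\delta$-subsets of some $G_\delta$-set containing that point.

\begin{lemma}\label{l:indep}
Let $Z$ be an openly generated compactum, $z\in Z$, and $f_\alpha:Z\to I$, $\alpha<\w_2$, be maps. Assume that for each closed neighborhood $N$ of $z$ we have $f_\alpha(N)=I$ for all but finitely many $\alpha$. Then there are a closed $G_\delta$-set $E\ni z$ and a set $A\subset\w_2$ of cardinality $\aleph_2$ such that for each non-empty closed $G_\delta$-set $C\subset E$ we have $f_\alpha(C)=I$ for all sufficiently large $\alpha\in A$.
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{s:og}. Any subset of $\Sigma$ of cardinality $\le\aleph_1$ lies in an $\w$-directed subset of cardinality $\le\aleph_1$: just add an increasing $\w_1$-sequence dominating it. So we can construct an increasing sequence $(\Lambda_\delta)_{\delta<\w_2}$ of non-empty directed subsets of $\Sigma$ of cardinality $\le\aleph_1$ such that
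\begin{itemize}
\item $\Lambda_{\delta+1}$ is $\w$-directed and $f_\delta$ factors through $p_\sigma$ for some $\sigma\in\Lambda_{\delta+1}$;
\item $\Lambda_\delta=\bigcup_{\gamma<\delta}\Lambda_\gamma$ for limit ordinals $\delta>0$.
\end{itemize}

Since $w(Z_{\Lambda_\delta})\le\aleph_1$, the fiber $[z]_{\Lambda_\delta}$ is the intersection of a downward directed family of at most $\aleph_1$ closed neighborhoods of $z$. Hence there is $b(\delta)<\w_2$ such that $f_\alpha([z]_{\Lambda_\delta})=I$ for all $\alpha\ge b(\delta)$. The set
$$S=\{\alpha<\w_2:\operatorname{cf}\alpha=\w_1\mbox{ and }b(\delta)<\alpha\mbox{ for all }\delta<\alpha\}$$
is stationary. For $\alpha\in S$ we have $[z]_{\Lambda_\alpha}=\bigcap_{\delta<\alpha}[z]_{\Lambda_\delta}$, and therefore $f_\alpha([z]_{\Lambda_\alpha})=I$.

Fix $\alpha\in S$. By Lemmas~\ref{l:open} and \ref{l:basic}(3), the function
$$Z_{\Lambda_\alpha}\to\exp I,\quad v\mapsto f_\alpha(p_{\Lambda_\alpha}^{-1}(v)),$$
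is continuous. As $\Lambda_\alpha$ is $\w$-directed, this function factors through $Z_{\sigma_\alpha}$ for some $\sigma_\alpha\in\Lambda_\alpha$. Consequently,
\begin{equation}\label{eq:fiber}
f_\alpha([w]_{\Lambda_\alpha})=I\quad\mbox{for all }w\in[z]_{\sigma_\alpha}.
\end{equation}
Each $\sigma_\alpha$ lies in $\Lambda_\delta$ for some $\delta<\alpha$. By Fodor's Lemma, one $\delta$ works for stationarily many $\alpha$. Since $|\Lambda_\delta|\le\aleph_1$, there are $\sigma\in\Sigma$ and a set $A\subset S$ of cardinality $\aleph_2$ such that $\sigma_\alpha=\sigma$ for all $\alpha\in A$. Put $E=[z]_\sigma$.

Let $C\subset E$ be a non-empty closed $G_\delta$-set. Write $C=g^{-1}(0)$ where $g\in C(Z)$ and $g\le0$. The set $\Lambda=\bigcup_{\delta<\w_2}\Lambda_\delta$ is $\w$-directed, so the continuous function $(p_\Lambda)_*g$ factors through $Z_\tau$ for some $\tau\in\Lambda$. Its zero set is $p_\Lambda(C)$. Thus the set $\hat C=p_\Lambda^{-1}(p_\Lambda(C))$ is $\tau$-saturated. Take any $w\in C$. If $\alpha\in A$ is so large that $\tau\in\Lambda_\alpha$, then $[w]_{\Lambda_\alpha}\subset\hat C$. As $f_\alpha$ factors through $p_\Lambda$, formula (\ref{eq:fiber}) gives $f_\alpha(C)=f_\alpha(\hat C)=I$.
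\end{proof}

The second lemma supplies the translations used in both examples. It relies on the standard device of fixing an injection of each ordinal $\alpha<\w_2$ into $\w_1$. For $D,D'\subset\IR$ we write $D'-D=\{d'-d:d'\in D',\ d\in D\}$.

\begin{lemma}\label{l:matrix}
There are numbers $t_{\alpha\xi}\in(0,\frac14)$, $\alpha,\xi<\w_2$, with the following property. Let $B\subset\w_2$ have cardinality $\aleph_2$, and let $D_\xi\subset\IR$, $\xi\in B$, be countable sets. Then there is $B'\subset B$ of cardinality $\aleph_1$ such that for each ordinal $\alpha<\w_2$ with $B'\subset\alpha$ and each countable set $D\subset\IR$, the set $\{\xi\in B':t_{\alpha\xi}\in D_\xi-D\}$ is countable.
\end{lemma}

\begin{proof}
Take a basis $H\subset(0,\frac14)$ of $\IR$ over $\IQ$, distinct elements $h_\gamma\in H$ for $\gamma<\w_1$, and injections $e_\alpha:\alpha\to\w_1$ for $\alpha<\w_2$. Put $t_{\alpha\xi}=h_{e_\alpha(\xi)}$ if $\xi<\alpha$, and $t_{\alpha\xi}=h_0$ otherwise.

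For a countable set $D\subset\IR$ let $\rho(D)<\w_1$ be the least ordinal such that no $h_\gamma$ with $\gamma\ge\rho(D)$ occurs in the expansion of an element of $D$ in the basis $H$. Choose a set $B'\subset B$ of cardinality $\aleph_1$ on which $\rho(D_\xi)$ has a constant value $\rho_0$. If $\xi\in B'\subset\alpha$ and $t_{\alpha\xi}\in D_\xi-D$, then $e_\alpha(\xi)<\max\{\rho_0,\rho(D)\}$. This holds for only countably many $\xi$.
\end{proof}

These numbers $t_{\alpha\xi}$ are fixed for the rest of the paper.

\section{Proof of Theorem~\ref{t:image}}\label{s:image}

For a real number $u$ define a non-empty closed interval $R(u)\subset I$ by
$$R(u)=\begin{cases}\{0\}&\mbox{if $u<0$},\\ I&\mbox{if $u=0$},\\ [\sin^2\frac\pi u,1]&\mbox{if $u>0$}.\end{cases}$$
The set $\{(u,r):r\in R(u)\}$ is closed in $\IR\times I$, and $R:\IR\to\exp I$ is continuous at every $u\ne0$. For all positive integers $n$ we have
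$$R\big(\tfrac1n\big)=I\quad\mbox{and}\quad R\big(\tfrac2{2n+1}\big)=\{1\}.$$
The first equality will make the projections open, and the second will produce the obstruction.

For $S\subset\w_2$ consider the compactum
$$X_S=\{(x,y,r)\in I^S\times I^S\times I^{S\times S}:r_{\alpha\xi}\in R(x_\alpha-y_\xi+t_{\alpha\xi})\mbox{ for all }\alpha,\xi\in S\},$$
and put $X=X_{\w_2}$. The projection $X\to I^{\w_2}\times I^{\w_2}$ is surjective and its fibers are products of intervals. Hence $X$ is a continuum of weight $\aleph_2$.

\begin{lemma}\label{l:Xopen}
The continuum $X$ is openly generated.
\end{lemma}

\begin{proof}
The spaces $X_S$ with countable $S$ form an $\w$-spectrum with limit $X$, and the projections $p_S:X\to X_S$ are surjective. It suffices to show that each $p_S$ is open.

Fix a point $w=(x,y,r)\in X$, a finite set $T\subset\w_2$ and $\e>0$. Let $N$ be the set of points of $X$ whose coordinates with indices in $T$ and $T\times T$ differ from those of $w$ by less than $\e$. We have to show that $p_S(N)$ is a neighborhood of $p_S(w)$.

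For $\alpha,\xi\in T\setminus S$ put
$$x^n_\alpha=\min\{x_\alpha+\tfrac1{2n},1\},\qquad y^n_\xi=\max\{y_\xi-\tfrac1{2n},0\},$$
and for the other indices put $x^n_\alpha=x_\alpha$ and $y^n_\xi=y_\xi$. Let $P=(T\times T)\setminus(S\times S)$. We claim that if $n$ is large, then for each $(\alpha,\xi)\in P$ the number $u^n=x^n_\alpha-y^n_\xi+t_{\alpha\xi}$ belongs to the open set
$$O_{\alpha\xi}=\{u\in\IR\setminus\{0\}:\dist(r_{\alpha\xi},R(u))<\e\}.$$
Indeed, $u^n$ tends to $u=x_\alpha-y_\xi+t_{\alpha\xi}$. If $u\ne0$, then $u\in O_{\alpha\xi}$ and we are done. If $u=0$, then $x_\alpha<1$ and $y_\xi>0$ because $t_{\alpha\xi}>0$. At least one of $\alpha,\xi$ is outside $S$, so for large $n$ we get $u^n\in\{\frac1{2n},\frac1n\}$ and $R(u^n)=I$.

Fix such an $n$ with $\frac1{2n}<\e$. Given $v=(x',y',r')\in X_S$, extend $x'$ and $y'$ to $\w_2$ using the values of $x^n$ and $y^n$ outside $S$. If $v$ is close enough to $p_S(w)$, then $x'_\alpha-y'_\xi+t_{\alpha\xi}\in O_{\alpha\xi}$ for all $(\alpha,\xi)\in P$. For these pairs choose $r'_{\alpha\xi}\in R(x'_\alpha-y'_\xi+t_{\alpha\xi})$ at distance less than $\e$ from $r_{\alpha\xi}$. For the remaining pairs outside $S\times S$ choose any admissible values. For all $v$ in a neighborhood of $p_S(w)$ this gives a point of $N\cap p_S^{-1}(v)$.
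\end{proof}

\begin{lemma}\label{l:main}
Let $\varphi:Z\to X$ be a surjective map defined on an openly generated compactum. Then there is a non-empty closed $G_\delta$-set $E\subset Z$ such that for no non-empty closed $G_\delta$-set $C\subset E$ does the map $\varphi|C$ factor through a zero-dimensional compactum.
\end{lemma}

\begin{proof}
Composing with $\varphi$, we regard the coordinates $x_\alpha,y_\xi,r_{\alpha\xi}$ as functions on $Z$. The surjection $(x,y):Z\to I^{\w_2}\times I^{\w_2}$ is skeletal at some point $z\in Z$, which means that the image of each closed neighborhood of $z$ has non-empty interior. Otherwise, by the compactness of $Z$, the cube would be a finite union of nowhere dense sets.

A subset of the cube with non-empty interior projects onto $I$ in all but finitely many coordinates. So Lemma~\ref{l:indep} applies at $z$ to both families $(x_\alpha)$ and $(y_\xi)$. Let $A$ and $B$ be the respective subsets of $\w_2$, and let $E\ni z$ be the intersection of the two closed $G_\delta$-sets given by that lemma.

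Suppose that $\varphi|C$ factors through a zero-dimensional compactum for some non-empty closed $G_\delta$-set $C\subset E$. Then the preimages in $C$ of any two disjoint closed subsets of $X$ are separated by a clopen subset of $C$. After removing an initial segment from $B$, we may assume that $y_\xi(C)=I$ for all $\xi\in B$. For each $\xi\in B$ choose a clopen subset $V_\xi$ of $C$ with
$$\emptyset\ne C\cap\{y_\xi=1\}\subset V_\xi\subset\{y_\xi>\tfrac12\},$$
and put
$$a_\xi=\min y_\xi(V_\xi),\qquad M_\xi=V_\xi\cap\{y_\xi=a_\xi\}.$$
Each $M_\xi$ is a non-empty closed $G_\delta$-subset of $E$.

Apply Lemma~\ref{l:matrix} to the sets $D_\xi=\{a_\xi\}$ to get a set $B'\subset B$. As $|B'|=\aleph_1$, there is $\alpha\in A$ such that $B'\subset\alpha$ and $x_\alpha(M_\xi)=I$ for all $\xi\in B'$. The space $C$ is openly generated, so by Lemma~\ref{l:count} the set
$$D=\{\min x_\alpha(U):U\mbox{ is a non-empty clopen subset of }C\}$$
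is countable. Hence there is $\xi\in B'$ such that $a_\xi-t_{\alpha\xi}\notin D$. Note that $0<a_\xi-t_{\alpha\xi}<1$.

Choose a clopen subset $W$ of $C$ with $C\cap\{r_{\alpha\xi}=1\}\subset W\subset\{r_{\alpha\xi}>0\}$. Since $R(u)=\{0\}$ for $u<0$, at every point of $V_\xi\cap W$ we have
$$x_\alpha\ge y_\xi-t_{\alpha\xi}\ge a_\xi-t_{\alpha\xi}.$$
On the other hand, $x_\alpha(M_\xi)=I$, so for every large $n$ there is a point of $M_\xi$ at which $x_\alpha=a_\xi-t_{\alpha\xi}+\frac2{2n+1}$. At this point $r_{\alpha\xi}\in R(\frac2{2n+1})=\{1\}$, and therefore it belongs to $V_\xi\cap W$. Thus the clopen set $V_\xi\cap W$ is non-empty and
$$a_\xi-t_{\alpha\xi}=\min x_\alpha(V_\xi\cap W)\in D,$$
contrary to the choice of $\xi$.
\end{proof}

Now we can finish the proof of Theorem~\ref{t:image}. If a zero-dimensional $\kappa$-adic compactum $K$ maps onto $X$, then there are surjections $Z\to K\to X$ with $Z$ openly generated. Their composition contradicts Lemma~\ref{l:main} with $C=E$. If an openly generated compactum $Z$ maps onto $X$, then the set $E$ of Lemma~\ref{l:main} contains no non-empty zero-dimensional closed $G_\delta$-set. So $\ind Z=\infty$ by Lemma~\ref{l:ind}.

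\section{Proof of Theorem~\ref{t:absolute}}\label{s:absolute}

For $S\subset\w_2$ let $Y_S$ be the closed subspace of $Q^S\times Q^S\times I^{S\times S}$ consisting of all triples $(x,y,r)$ such that for any $\alpha,\xi\in S$
\begin{equation}\label{eq:Y}
r_{\alpha\xi}=0\quad\mbox{or}\quad y_\xi(m)\le x_\alpha(m)+t_{\alpha\xi}\mbox{ for all }m\in\w.
\end{equation}
Put $Y=Y_{\w_2}$, and let $q_S:Y\to Y_S$ be the projection. The fibers of the surjection $Y\to Q^{\w_2}\times Q^{\w_2}$ are cubes, so $Y$ is a continuum of weight $\aleph_2$.

\begin{lemma}\label{l:Yopen}
Each $q_S$ is an open surjection. Hence $Y$ is openly generated.
\end{lemma}

\begin{proof}
Fix $w=(x,y,r)\in Y$ and a neighborhood $N$ of $w$ that depends only on the coordinates with indices in $T$ and $T\times T$, where $T$ is finite. Let
$$P=\{(\alpha,\xi)\in(T\times T)\setminus(S\times S):r_{\alpha\xi}>0\}.$$
Extend each point $v=(x',y',r')\in Y_S$ to a triple $s(v)$ as follows. Put $r'_{\alpha\xi}=r_{\alpha\xi}$ for pairs in $P$, and $r'_{\alpha\xi}=0$ for all other pairs outside $S\times S$. For $\alpha,\xi\notin S$ and $m\in\w$ put
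$$\begin{aligned}
x'_\alpha(m)&=\max\big(\{x_\alpha(m)\}\cup\{y'_\eta(m)-t_{\alpha\eta}:\eta\in S,\ (\alpha,\eta)\in P\}\big),\\
y'_\xi(m)&=\min\big(\{y_\xi(m)\}\cup\{x'_\beta(m)+t_{\beta\xi}:\beta\in S,\ (\beta,\xi)\in P\}\big).
\end{aligned}$$
These numbers lie in $I$. For pairs in $P$ with one index in $S$, condition (\ref{eq:Y}) holds by definition. For pairs in $P$ with no index in $S$, it holds because $x'_\alpha\ge x_\alpha$ and $y'_\xi\le y_\xi$. Thus $s:Y_S\to Y$ is a continuous section of $q_S$. The point $s(q_S(w))$ agrees with $w$ on the coordinates that define $N$. So $s^{-1}(N)$ is a neighborhood of $q_S(w)$ contained in $q_S(N)$.

Finally, the spaces $Y_S$ with countable $S$ form an $\w$-spectrum with limit $Y$.
\end{proof}

Suppose that $Y$ is co-absolute with a zero-dimensional $\kappa$-adic compactum $K$. An isomorphism $\RO(K)\to\RO(Y)$ carries the clopen algebra of $K$ onto a dense subalgebra $\A$ of $\RO(Y)$. The family $\A$ is closed under finite intersections, and every non-empty open subset of $Y$ contains a non-empty member of $\A$.

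For $f\in C(Y)$ and a non-empty open set $U\subset Y$, we have $\sup f(U)>q$ if and only if $U$ meets the regular open set $\Int\cl\{f>q\}$. Isomorphisms preserve disjointness, so Lemma~\ref{l:count}, applied to the subsets of $K$ corresponding to these sets for $q\in\IQ$, shows that
$$D(f)=\{\sup f(U):\emptyset\ne U\in\A\}$$
is countable. We regard the coordinates $x_\alpha(m)$ and $y_\xi(m)$ as functions on $Y$. Apply Lemma~\ref{l:matrix} to the sets $D_\xi=\bigcup_{m\in\w}D(y_\xi(m))$, $\xi<\w_2$, to get a set $B'$. Fix $\alpha<\w_2$ with $B'\subset\alpha$, and put $D=\bigcup_{m\in\w}D(x_\alpha(m))$.

\begin{claim}\label{cl:S}
There is a countable set $S\subset\w_2$ with $\alpha\in S$ such that for each non-empty open set $O\subset Y_S$ the preimage $q_S^{-1}(O)$ contains a non-empty $S$-saturated member of $\A$.
\end{claim}

\begin{proof}
Let $S_0=\{\alpha\}$. Given $S_n$, for each non-empty member $O$ of a countable base of $Y_{S_n}$ choose a non-empty member of $\A$ inside $q_{S_n}^{-1}(O)$. By Lemma~\ref{l:basic}(2), all these regular open sets are $S_{n+1}$-saturated for some countable $S_{n+1}\supset S_n$. The set $S=\bigcup_nS_n$ is as required.
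\end{proof}

By Lemma~\ref{l:matrix}, there is $\xi\in B'\setminus S$ with $t_{\alpha\xi}\notin D_\xi-D$. The open set $\{r_{\alpha\xi}>0\}$ is non-empty, so it contains a non-empty set $W\in\A$. Choose a finite set $T\ni\alpha,\xi$, a number $m\in\w$, and a non-empty open set $W_0\subset W$ that depends only on the coordinates $x_\beta(k)$, $y_\eta(k)$, $r_{\beta\eta}$ with $\beta,\eta\in T$ and $k<m$. Consider the open set
$$W_1=W_0\cap\{x_\alpha(m)<\tfrac14\}\cap\bigcap_{\beta\in T\setminus\{\alpha\}}\{x_\beta(m)>\tfrac12\}.$$
It is non-empty. Indeed, in any point of $W_0$ we can set $x_\alpha(m)=0$, $x_\beta(m)=1$ for $\beta\ne\alpha$, and $y_\eta(m)=0$ for all $\eta$, without violating (\ref{eq:Y}).

The set $q_S(W_1)$ is open, so Claim~\ref{cl:S} yields a non-empty $S$-saturated set $U\in\A$ with $q_S(U)\subset q_S(W_1)$. Let $d\in D$ be the supremum of $x_\alpha(m)$ on $U$.

\begin{claim}\label{cl:sup}
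The set $U\cap W$ is non-empty, and the supremum of $y_\xi(m)$ on it equals $d+t_{\alpha\xi}$.
\end{claim}

\begin{proof}
On $U\cap W$ we have $r_{\alpha\xi}>0$, and hence $y_\xi(m)\le x_\alpha(m)+t_{\alpha\xi}\le d+t_{\alpha\xi}$.

Conversely, let $u\in U$ and let $c$ be the value of $x_\alpha(m)$ at $u$. Find $w\in W_1$ with $q_S(w)=q_S(u)$. As $\alpha\in S$, the value of $x_\alpha(m)$ at $w$ is also $c$, so $c<\frac14$. Modify $w$ by setting $y_\xi(m)=c+t_{\alpha\xi}$ and $r_{\beta\xi}=0$ for all $\beta\notin T$. Condition (\ref{eq:Y}) has to be checked only for pairs $(\beta,\xi)$ with $\beta\in T$, and only at the coordinate $m$. For $\beta=\alpha$ the required inequality is an equality. For the other $\beta\in T$ we have $y_\xi(m)<\frac12<x_\beta(m)$. So the modified point lies in $Y$. It lies in $W_0$, since the coordinates defining $W_0$ are unchanged. It lies in $U$, since $\xi\notin S$ and $U$ is $S$-saturated. Thus $y_\xi(m)$ takes the value $c+t_{\alpha\xi}$ on $U\cap W$.
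\end{proof}

Since $U\cap W\in\A$, Claim~\ref{cl:sup} gives $d+t_{\alpha\xi}\in D_\xi$. Then $t_{\alpha\xi}\in D_\xi-D$, and this contradiction proves Theorem~\ref{t:absolute}.

\section{A construction of open functors}\label{s:G}

Throughout this section $\Delta$ is a non-empty countable set. A positive integer $k$ is identified with the discrete space $\{0,\dots,k-1\}$. For a compactum $X$ and a map $f:X\to Y$ put
$$LX=\Delta\times X^\w,\qquad Lf(d,s)=(d,f\circ s).$$
A bounded function $g:LX\to\IR$ will be called {\em uniform} if for each $\e>0$ there is an open neighborhood $O$ of the diagonal of $X\times X$ such that $|g(d,s)-g(d,s')|<\e$ whenever $d\in\Delta$ and $(s(n),s'(n))\in O$ for all $n$. Uniform functions form a Banach algebra $U(X)$ under the supremum norm. We give $C(X,Q)$ the supremum metric and record three facts.
\begin{itemize}
\item[(U1)] For $g\in U(Q)$ the formula $h\mapsto g\circ Lh$ defines a continuous function $C(X,Q)\to U(X)$.
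\item[(U2)] If $e:K\to Q$ is an embedding of a compactum, then each member of $U(K)$ equals $g\circ Le$ for some $g\in U(Q)$.
\item[(U3)] For $g\in U(Q)$ the function $g^*(d,(B_n)_{n\in\w})=\sup\{g(d,s):s\in\prod_nB_n\}$ belongs to $U(\exp Q)$.
\end{itemize}
Facts (U1) and (U3) follow directly from the definitions of the supremum metric and the Hausdorff metric. For (U2), take a metric on $Q$ bounded by $1$. Give each set $\{d\}\times Q^\w$ the supremum metric, and put different such sets at distance $1$. Uniform functions are then exactly the bounded uniformly continuous ones, and such functions extend from any subset of a metric space \cite{McS}.

For $\Gamma\subset U(Q)$ and a compactum $X$ let
$$\Gamma(X)=\{g\circ Lh:g\in\Gamma,\ h\in C(X,Q)\}\subset U(X).$$
Clearly $u\circ Lf\in\Gamma(X)$ whenever $u\in\Gamma(Y)$ and $f:X\to Y$ is a map. Fix a countable dense set $Q_0\subset Q$.

\begin{definition}
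A countable set $\Gamma\subset U(Q)$ is {\em admissible} if
\begin{itemize}
\item[(A1)] $\Gamma$ contains the rational constants, and for any $g_1,g_2\in\Gamma$ the sum and the product of $g_1\circ L\pr_1$ and $g_2\circ L\pr_2$ belong to $\Gamma(Q\times Q)$;
\item[(A2)] the function $(d,s)\mapsto\sup_ns(n)$ belongs to $\Gamma(I)$;
\item[(A3)] $g^*\in\Gamma(\exp Q)$ for each $g\in\Gamma$;
\item[(A4)] for any $g\in\Gamma$, $k\ge1$, $h:k\to Q_0$ and $q\in\IQ$, the characteristic function of the set $\{g\circ Lh>q\}$ belongs to $\Gamma(k)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:adm}
Each countable subset of $U(Q)$ is contained in an admissible set.
\end{lemma}

\begin{proof}
For a countable $\Gamma$ the conditions amount to countably many requirements. Each asks that a certain uniform function on $LK$, with $K$ metrizable, belong to $\Gamma(K)$. (For (A4), note that all bounded functions on $Lk$ are uniform.) By (U2), one requirement can be met by adding one function to $\Gamma$. Meet all of them, repeat this $\w$ times, and take the union.
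\end{proof}

Fix an admissible set $\Gamma$. By (A1), $\Gamma(X)$ is a unital algebra over $\IQ$, so its closure $A(X)$ in $U(X)$ is a closed unital real algebra of bounded functions. By Gelfand duality, there are a compactum $GX$ and a function $\iota_X:LX\to GX$ with dense image such that $u\mapsto u\circ\iota_X$ is an isometric isomorphism of $C(GX)$ onto $A(X)$. We identify these two algebras. For the empty space we have $G\emptyset=\emptyset$.

A map $f:X\to Y$ induces the homomorphism $A(Y)\to A(X)$, $u\mapsto u\circ Lf$, and hence a unique map $Gf:GX\to GY$ with $Gf\circ\iota_X=\iota_Y\circ Lf$. This defines a functor $G=G_\Gamma:\Comp\to\Comp$. The Stone--Weierstrass Theorem gives the following extension principle.
\begin{itemize}
\item[(E)] Let $\lambda:LX\to K$ be a function into a compactum. If the functions $\psi\in C(K)$ with $\psi\circ\lambda\in A(X)$ separate the points of $K$, then $\lambda=\bar\lambda\circ\iota_X$ for a unique map $\bar\lambda:GX\to K$.
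\end{itemize}

We apply (E) to the function $\lambda:LX\to\exp X$, $\lambda(d,s)=\cl s(\w)$. The functions $B\mapsto\max h(B)$, $h\in C(X,I)$, separate the points of $\exp X$, and by (A2) their compositions with $\lambda$ lie in $\Gamma(X)$. So we obtain a map $\supp:GX\to\exp X$. The equality
\begin{equation}\label{eq:supp}
\supp(Gf(a))=f(\supp a)
\end{equation}
holds on the dense set $\iota_X(LX)$, and hence on all of $GX$.

\begin{lemma}\label{l:G1}
The functor $G$ is monomorphic and epimorphic. For each closed set $B\subset X$ the subspace $GB$ of $GX$ equals $\{a\in GX:\supp a\subset B\}$. Consequently, $G$ preserves intersections and preimages.
\end{lemma}

\begin{proof}
If $f:X\to Y$ is surjective, then so is $Lf$. Hence $Gf$ has dense image and is surjective. If $f$ is injective, then $\Gamma(X)=\{u\circ Lf:u\in\Gamma(Y)\}$ by the Tietze Theorem. As $\Gamma(X)$ separates the points of $GX$, the map $Gf$ is injective.

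By (\ref{eq:supp}), $\supp a\subset B$ for every $a\in GB$. Suppose that $\supp a\subset B$ but $a\notin GB$. Take $u\in C(GX)$ with $u(a)=1$ and $u|GB=0$. Let $O$ be a neighborhood of the diagonal witnessing the uniformity of $u$ for $\e=\frac12$, and put $N=\{x\in X:(x,b)\in O\mbox{ for some }b\in B\}$. The set $\{a':u(a')>\frac12,\ \supp a'\subset N\}$ is an open neighborhood of $a$, so it contains a point $\iota_X(d,s)$. Choose $s'\in B^\w$ with $(s(n),s'(n))\in O$ for all $n$. Then $u(d,s)>\frac12$ and $u(d,s')=0$, contrary to the choice of $O$.

The last assertion follows from this description of $GB$ and (\ref{eq:supp}).
\end{proof}

\begin{lemma}\label{l:G2}
The functor $G$ is continuous and weight-preserving, and it preserves zero-dimensional compacta.
\end{lemma}

\begin{proof}
Let $X$ be the limit of an inverse spectrum of compacta $X_\sigma$ with limit projections $p_\sigma$. The maps $h\circ p_\sigma$, $h\in C(X_\sigma,Q)$, are dense in $C(X,Q)$. By (U1), the functions $u\circ Gp_\sigma$, $u\in C(GX_\sigma)$, are dense in $C(GX)$. So the natural map $GX\to\lim GX_\sigma$ is injective.

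To see that it is surjective, take a thread $(a_\sigma)\in\lim GX_\sigma$. By (\ref{eq:supp}), the compacta $\supp a_\sigma$ form a spectrum with surjective bonding maps, and therefore $\supp a_\sigma\subset p_\sigma(X)$. Lemma~\ref{l:G1} gives $a_\sigma\in G(p_\sigma(X))=Gp_\sigma(GX)$. The non-empty closed sets $(Gp_\sigma)^{-1}(a_\sigma)$ form a downward directed family, and any point of their intersection is mapped to $(a_\sigma)$.

For infinite $X$ the space $C(X,Q)$ has density at most $w(X)$. By (U1) and the countability of $\Gamma$, the same is true of $C(GX)$. Hence $w(GX)\le w(X)$.

For finite $k$, the functions $g\circ Lh$ with $g\in\Gamma$ and $h:k\to Q_0$ are dense in $C(Gk)$. Each of them is a uniform limit of linear combinations of the characteristic functions in (A4). Thus $\{0,1\}$-valued continuous functions separate the points of $Gk$, and $Gk$ is zero-dimensional. A zero-dimensional compactum is an inverse limit of finite spaces, so the last assertion follows from the continuity of $G$.
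\end{proof}

\begin{lemma}\label{l:G3}
The functor $G$ is open.
\end{lemma}

\begin{proof}
Let $f:X\to Y$ be an open surjection. For $u\in A(X)$ define a bounded function $u_f$ on $LY$ by
$$u_f(d,s')=\sup\{u(d,s):s\in X^\w,\ f\circ s=s'\}.$$
If $u=g\circ Lh$ with $g\in\Gamma$ and $h\in C(X,Q)$, then $u_f=g^*\circ L\Phi$, where $\Phi(y)=h(f^{-1}(y))$. The function $\Phi:Y\to\exp Q$ is continuous by Lemma~\ref{l:open}, so $u_f\in\Gamma(Y)$ by (A3). As $\|u_f-u'_f\|\le\|u-u'\|$, it follows that $u_f\in A(Y)=C(GY)$ for every $u\in A(X)$.

Inequalities between continuous functions can be checked on dense sets. So for every $v\in C(GY)$ we have
$$u_f\le v\iff u\le v\circ Gf\iff(Gf)_*u\le v.$$
A bounded upper semicontinuous function on a compactum is the pointwise infimum of its continuous majorants. Hence $(Gf)_*u=u_f$ is continuous, and $Gf$ is open by Lemma~\ref{l:open}.
\end{proof}

\begin{remark}\label{r:single}
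If $\Delta$ is a singleton, then so are $L1$ and $G1$. In this case $G$ is an open normal functor.
\end{remark}

\section{Proof of Theorem~\ref{t:functor} and Corollary~\ref{c:adic}}\label{s:functor}

Let $F$ be a mecw functor. We use two known properties of monomorphic epimorphic continuous functors, see \cite[\S3.2]{Sh}, \cite[2.2.1, 2.2.3]{TZ} and \cite[\S4]{BKM}.
\begin{itemize}
\item[(F1)] For any compacta $K,X$ the function $C(K,X)\to C(FK,FX)$, $h\mapsto Fh$, is continuous in the compact-open topologies.
\item[(F2)] The union of the subspaces $FB$ over all finite sets $B\subset X$ is dense in $FX$.
\end{itemize}

For a sequence $s\in X^\w$ let $\bar s:\beta\w\to X$ be its \v Cech--Stone extension. Given a non-empty countable set $\Delta\subset F(\beta\w)$, define
$$\lambda_X:LX\to FX,\qquad\lambda_X(d,s)=F\bar s(d).$$
Then $Ff\circ\lambda_X=\lambda_Y\circ Lf$ for each map $f:X\to Y$.

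\begin{lemma}\label{l:unif}
For each $\psi\in C(FQ)$ the function $g=\psi\circ\lambda_Q$ is uniform.
\end{lemma}

\begin{proof}
Otherwise there are $\e>0$, $d_n\in\Delta$ and $s_n,s'_n\in Q^\w$ such that $\sup_i\dist(s_n(i),s'_n(i))\to0$ but $|g(d_n,s_n)-g(d_n,s'_n)|\ge\e$ for all $n$. Let $K=\beta(\w\times\w)$, and let $j_n:\beta\w\to K$ extend the function $i\mapsto(n,i)$. Let $h:K\to Q$ be the map with $h\circ j_m=\bar s_m$ for all $m$. Let $h_n:K\to Q$ be the map with $h_n\circ j_n=\bar s'_n$ and $h_n\circ j_m=\bar s_m$ for $m\ne n$.

Then $h_n\to h$ uniformly. By (F1), $\psi\circ Fh_n\to\psi\circ Fh$ uniformly on $FK$. But at the point $Fj_n(d_n)$ these two functions take the values $g(d_n,s'_n)$ and $g(d_n,s_n)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:quot}
If $\lambda_k(Lk)$ is dense in $Fk$ for every positive integer $k$, then $F$ is a quotient of $G_\Gamma$ for some admissible set $\Gamma$.
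\end{lemma}

\begin{proof}
Since $FQ$ is metrizable, there is a countable dense set $\Psi\subset C(FQ)$. By Lemmas~\ref{l:unif} and \ref{l:adm}, the functions $\psi\circ\lambda_Q$, $\psi\in\Psi$, lie in an admissible set $\Gamma$.

Each compactum $X$ is the limit of its metrizable images, and these embed in $Q$. As $F$ is continuous and monomorphic, the functions $\psi\circ Fh$ with $\psi\in\Psi$ and $h\in C(X,Q)$ separate the points of $FX$. Moreover,
$$\psi\circ Fh\circ\lambda_X=\psi\circ\lambda_Q\circ Lh\in\Gamma(X).$$
By (E), there is a map $\theta_X:G_\Gamma X\to FX$ with $\theta_X\circ\iota_X=\lambda_X$. The sets $\iota_X(LX)$ are dense, so these maps form a natural transformation.

By assumption, each $\theta_k$ is surjective. By naturality, the image of $\theta_X$ contains $FB$ for every non-empty finite set $B\subset X$. This image is closed, so (F2) shows that $\theta_X$ is surjective whenever $X\ne\emptyset$.
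\end{proof}

To prove Theorem~\ref{t:functor}, choose a countable dense set $\Delta_k\subset Fk$ for every $k\ge1$. Let $i_k:k\to\beta\w$ be the inclusion, and put $\Delta=\bigcup_kFi_k(\Delta_k)$. (If $\Delta=\emptyset$, then all values of $F$ are empty and we can take $G=F$.) If $s:\w\to k$ is a retraction, then $\bar s\circ i_k$ is the identity map of $k$, so $\lambda_k(Fi_k(b),s)=b$ for all $b\in\Delta_k$. By Lemma~\ref{l:quot}, $F$ is a quotient of a functor $G=G_\Gamma$. This functor has the required properties by Lemmas~\ref{l:G1}--\ref{l:G3}.
\smallskip

To prove Corollary~\ref{c:adic}, let $\varphi:Z\to X$ be a surjective map, where $Z$ is the limit of an $\w$-spectrum $\{Z_\sigma,p_\sigma^\tau,\Sigma\}$ with open surjective bonding maps. Each $GZ_\sigma$ embeds in the metrizable compactum $GQ$. Since $G$ is continuous, epimorphic and open, the spectrum $\{GZ_\sigma,Gp^\tau_\sigma,\Sigma\}$ shows that $GZ$ is openly generated. It is zero-dimensional if $Z$ is. Finally, $F\varphi\circ\theta_Z$ maps $GZ$ onto $FX$.

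\section{Proof of Theorem~\ref{t:normal}}\label{s:normal}

$(1)\Rightarrow(2)$ Let $F$ be a quotient of an open normal functor $G$. We may assume that $X$ and $Y$ are non-empty. By a theorem of \v S\v cepin \cite[3.18, 3.19]{Sh}, open normal functors are bicommutative. This means that if the initial space of a commutative square of surjections maps onto the fiber product, then the same holds after applying $G$. Apply this to the square formed by the two projections of $X\times Y$ and the maps $X\to1$, $Y\to1$. Since $G1$ is a singleton, the map $G(X\times Y)\to GX\times GY$ is surjective. Composing it with the surjection $\theta_X\times\theta_Y$ and using naturality, we obtain (2).

The implication $(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$ Choose positive integers $k_i$ and points $b_i\in Fk_i$, $i\in\w$, so that $\{b_i:k_i=k\}$ is dense in $Fk$ for each $k\ge1$. Let $K=\prod_{i\in\w}k_i$. By (3) and induction, for every $n$ some point of $F(k_0\times\dots\times k_n)$ projects to $b_0,\dots,b_n$. As $F$ is epimorphic, the closed sets
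$$\{b\in FK:F\pr_i(b)=b_i\mbox{ for all }i\le n\},\quad n\in\w,$$
are non-empty. By compactness they have a common point $b$.

Take a sequence $s\in K^\w$ with dense range. The map $\bar s:\beta\w\to K$ is surjective, so $F\bar s(d)=b$ for some $d\in F(\beta\w)$. For $\Delta=\{d\}$ we have $\lambda_{k_i}(d,\pr_i\circ s)=b_i$ for all $i$. By Lemma~\ref{l:quot} and Remark~\ref{r:single}, $F$ is a quotient of an open normal functor.

\section{Some Examples and Open Problems}\label{s:eop}

We first show that the covering dimension behaves differently from $\ind$ in Theorem~\ref{t:image}. The method of producing one-dimensional open preimages by pullbacks is known, see \cite{Pas}, \cite{Fed}, \cite{Chi}.

\begin{example}\label{e:dim}
There is an openly generated continuum $Z$ of weight $\aleph_2$ with $\dim Z=1$ that maps onto the continuum $X$ of Section~\ref{s:image}. Consequently, $Z$ also has all the properties listed in Theorem~\ref{t:image}.
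\end{example}

\begin{proof}
By \cite{Wil}, the Menger curve $M$ admits an open map with connected fibers onto any Peano continuum. Let $J_0$ be the set of coordinates of $X$, so that $X\subset\prod_{j\in J_0}K_j$ with $K_j=I$. Given $J_n$, form $J_{n+1}$ by adding one new index $j$ for each non-empty finite set $T_j\subset J_n$. For such an index put $K_j=M$ and fix an open surjection $\mu_j:M\to\prod_{i\in T_j}K_i$ with connected fibers. Let $J=\bigcup_nJ_n$.

Call a set $H\subset J$ {\em closed} if $H\cap J_0$ is the set of coordinates of some $X_S$ and $T_j\subset H$ for all $j\in H\setminus J_0$. For such a set put
$$Z_H=\Big\{z\in\prod_{j\in H}K_j:z|H\cap J_0\in X_S\mbox{ and }\mu_j(z_j)=z|T_j\mbox{ for }j\in H\setminus J_0\Big\},$$
and let $Z=Z_J$. The projection $Z_{H\cup J_0}\to Z_H$ is a pullback of $p_S$, and each projection $Z_{H\cup J_{n+1}}\to Z_{H\cup J_n}$ is a pullback of a product of maps $\mu_j$. All of them are open surjections, and hence so is the limit projection $Z\to Z_H$. The countable closed sets $H$ therefore show that $Z$ is openly generated. Taking $H=J_0$, we see that $Z$ is an inverse limit of continua and maps onto $X$. As $|J|=\aleph_2$, its weight is $\aleph_2$.

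Each finite open cover of $Z$ is refined by the preimage of an open cover of a finite subproduct. The projection of $Z$ to that subproduct factors through a single coordinate $K_j=M$. Since $\dim M=1$, we get $\dim Z\le1$. Equality holds because $Z$ is a non-degenerate continuum.
\end{proof}

The next example shows that the open functor in Theorem~\ref{t:functor} cannot always be normal, even when $F$ is.

\begin{example}
The normal functor $P_2$ of probability measures supported by at most two points is not a quotient of an open normal functor.
\end{example}

Indeed, a measure on $2\times2$ with marginals $(\frac12,\frac12)$ and $(\frac13,\frac23)$ has at least three atoms. So condition (3) of Theorem~\ref{t:normal} fails.

Being $\kappa$-adic is strictly stronger than being skeletally generated. For instance, $\beta\w$ is co-absolute with a convergent sequence, and so is skeletally generated by \cite{Val}. It is not $\kappa$-adic by Lemma~\ref{l:count}, applied to the singletons of $\w$.
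\smallskip

We do not know whether the obstructions of Theorems~\ref{t:image} and \ref{t:absolute} survive when the two operations are combined.

\begin{problem}
Is each openly generated compactum co-absolute with a continuous image of a zero-dimensional openly generated compactum?
\end{problem}

\begin{problem}
Is each openly generated compactum $Z$ with $\ind Z<\infty$ a continuous image of a zero-dimensional openly generated compactum?
\end{problem}

For skeletally generated compacta, the analogue of the last problem has a positive answer by \cite{BKM}.

\begin{problem}
Let $F$ be a normal functor and $X$ be a compactum such that $FX$ is $\kappa$-adic. Is $X$ $\kappa$-adic?
\end{problem}

\end{document}
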